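# Optimal multiplexing of covariance magnetometry below the diffraction limit

Claude

*Autonomous unpublished manuscript*

**Cameras can now record magnetic noise correlations from many nitrogen vacancy (NV) centers at once [1–3]. Each pair of spots or pixels, however, yields one correlator, at a separation no smaller than the optical resolution. Here we show theoretically that a randomized gradient pulse between sensing and readout lifts both restrictions, with no interaction between the sensors. If a pixel holds $n$ NV centers, every pair of pixels returns about $n$ correlators, at displacements as finely spaced as the centers themselves. All come from the same $T$ frames. Each has variance of order $\sigma_R^4/T$, as for one optically resolved pair with readout noise $\sigma_R$. The estimator is unbiased for arbitrary field statistics and rejects technical background correlations. We also prove a Fisher information sum rule for every adaptive protocol built from single-spin rotations and optical depletion. The gradient protocol attains it asymptotically, up to a readout factor that equals one for binary readout. For a fluctuation with a given sub-diffraction wavevector, the gain in measurement time over Gaussian depletion apertures [3] grows as $n^2$. It exceeds 60 at parameters close to those of present experiments.**

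Covariance magnetometry extracts two-point field correlators from shot-to-shot correlations between NV centers, in a time proportional to $\sigma_R^4$ [4]. Cheng et al. multiplexed it with a camera and spin-to-charge conversion (SCC) [5], measuring six correlators among four resolved centers, and pointed to nanometer separations as a next step [1]. Cambria et al. reached 5,778 correlators among 108 centers [2]. Kazi et al. then used each 250 nm pixel of a dense shallow layer as a sensor, reaching wavevectors of $2\pi\times2\ \mu\mathrm{m}^{-1}$ [3]. For larger wavevectors they shrank a single confocal spot to about 100 nm by optical depletion, which discards sensors and gives no directional information. Individual pairs have also been measured below the diffraction limit by phase cycling, spectral selection and entanglement [6,7].

Gradient encoding has its own history. It underlies Fourier magnetic imaging with NV centers [8,9], the imaging of statistical spin polarization [10], and NMR measurements of spatial statistics [11]. Closest to our work, Gao et al. used a gradient to shift one wavevector of magnetic noise to zero. They then converted it to a mean spin signal through dipolar many-body dynamics, reaching length scales of 50 nm [12]. The wavevector shift that we use is the same as theirs.

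In this work, we randomize that shift and demodulate the camera fluctuations, which makes interactions unnecessary and lets all pixels work in parallel. Our contributions are this estimator, its error bound, a matching limit on all local protocols, and proven separations from depletion. Existing limits for noise metrology allow arbitrary quantum measurements [13], whereas ours concerns a detector that cannot tell the sensors in a pixel apart. We report no experiments or simulations.

We consider non-interacting NV centers at positions $x_i$ in a plane, with $n_a$ centers in pixel $a$, and write $x_{ij}=x_i-x_j$. After sensing, center $i$ has a random transverse Bloch component $u_i$, a complex number with $|u_i|\le1$. The quantity of interest is

$$G_{ij}=\langle u_i\bar u_j\rangle .$$

Two sequences are relevant. If an XY8 sequence ends with accumulated phase $\phi_i$, then $G_{ij}=\langle e^{i(\phi_i-\phi_j)}\rangle$, which we call the phase correlator. If a $\pi/2$ pulse then returns an unperturbed spin to the NV axis, we may take $u_i=\sin\phi_i$. This gives the real sine correlator $\langle\sin\phi_i\sin\phi_j\rangle$ of Refs. [1,4]. In both cases $\phi_i$ includes local noise.

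Each frame then proceeds in three steps.

1. Draw a wavevector $q$ from a symmetric distribution, and a phase $\theta$ uniformly from $[0,2\pi)$.
2. Apply a gradient pulse of fixed duration, inside a spin echo, that rotates spin $i$ about the NV axis by $q\cdot x_i$.
3. Apply a global $\pi/2$ pulse with phase $\theta$, and record each pixel signal $y_a$, centered and normalized so that one spin contributes $\pm1$ on average.

The distribution of $q$ sets a resolution kernel $K(x)=\langle e^{iq\cdot x}\rangle$, which we choose to be nonnegative. Let $D_{ab}$ contain the ordered pairs of distinct centers with one member in pixel $a$ and the other in pixel $b$, in both orders. For a displacement $r$, define

$$\Theta_{ab}(r)=\sum_{D_{ab}}K(x_{ij}-r)\,G_{ij},\qquad N_{ab}(r)=\sum_{D_{ab}}K(x_{ij}-r).\tag{1}$$

The ratio $\Theta/N$ is the average correlator of the pairs displaced by about $r$. The centers need not be located, because $N$ is the value of $\Theta$ for the calibration state $u_i=1$. Our estimator is

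$$\hat\Theta_{ab}(r)=\frac{c}{T}\sum_{t=1}^{T}\left(y_{a,t}\,y_{b,t}-\mathbb 1_{a=b}\,n_a\sigma_R^2\right)e^{-iq_t\cdot r},\tag{2}$$

with $c=2$ for $a=b$ and $c=4$ otherwise. The displacement $r$ is chosen after the data are taken.

**Result 1 (precision).** *For any positions and any field statistics, $\hat\Theta_{ab}(r)$ is unbiased, and*

$$\operatorname{Var}\hat\Theta\le\frac{16P^*\sigma_R^4}{T}(1+\eta),\qquad \operatorname{Var}\operatorname{Re}\hat\Theta\le\frac{8P^*\sigma_R^4}{T}\,[1+K(2r)+2\eta].\tag{3}$$

*Here $P^*=n_a^2/2$ for $a=b$, and $P^*=n_an_b$ otherwise.*

The variance of a complex quantity is the sum over its real and imaginary parts. The correction $\eta$ is given in Eq. (S4). For pixels of comparable size with $N_{aa}(0)=O(n)$, it is small whenever $1\ll n\ll\sigma_R^4$, whatever the field. Technical background correlations enter only through $K(r)$ and can be removed exactly (Methods 2), so the baseline calibration of Ref. [1] is unnecessary.

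To count the correlators, take a square array with $n$ centers in each pixel of side $L$, and draw $q$ uniformly from the Brillouin zone. Then $K$ selects exactly one lattice displacement. Within a pixel, $N(r)=n(1-|r_x|/L)(1-|r_y|/L)$ for $r\ne0$, and

$$\operatorname{Var}\frac{\hat\Theta(r)}{N(r)}\le\frac{8\sigma_R^4}{T}\left(\frac{n}{N(r)}\right)^2(1+\eta).\tag{4}$$

Between two pixels the prefactor is 16, with the offset in $N$ measured from the pixel separation. About $n$ offsets have $N\ge n/4$, and they involve disjoint sets of pairs. A camera with $\mathcal N$ pixels therefore measures about $n\mathcal N^2/2$ distinct correlators in place of $\mathcal N^2/2$. Each has variance $O(\sigma_R^4/T)$, independent of $n$, and the illuminated area is unchanged.

We next ask whether another protocol could do better. We call a protocol *local* if, in each frame, it keeps an arbitrary subset of centers active and rotates each active spin arbitrarily before readout. These choices may be random and may depend on earlier frames. The camera may record anything about a pixel except which of its centers produced which signal. This class includes phase cycling, gradient encoding, and optical depletion with unlimited resolution.

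The limit involves the information $\kappa^2$ that one readout carries about one spin (Methods 1). It satisfies $\kappa\sigma_R\ge1$, with equality for binary readout.

**Result 2 (optimality).** *Fix any positions, any kernel, and pixels $a,b$ containing $P$ unordered pairs $p$ with displacements $x_p$. Suppose that a local protocol gives estimators of all $\Theta_{ab}(x_p)$ that are unbiased for every field distribution. Then there is a field distribution for which*

$$\frac1P\sum_p\operatorname{Var}\hat\Theta(x_p)\ge\frac{16P}{\kappa^4T}.\tag{5}$$

*If the $u_i$ are known to be real, the average of $\operatorname{Var}\hat\Theta(x_p)/[1+K(2x_p)]$ is at least $P/(\kappa^4T)$.*

Since $P^*/P\to1$ for large $n$, Eqs. (3) and (5) agree, including the constant 16, up to the readout factor $(\kappa\sigma_R)^4$. For the sine correlator they differ by a further factor of 8. The bound follows from a sum rule: the information that one frame supplies about all pairs has a fixed ceiling, which neither adaptivity nor depletion can raise.

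The same argument measures the cost of reaching short distances by discarding sensors.

**Result 3 (comparison with depletion).**

*(a) Consider one pixel of a square array with $G_{ij}=g(x_{ij})$, and a local protocol that keeps at most $s$ centers active. For any $R$ nonzero displacements, distinct up to sign, unbiased estimators of $g(r)$ have worst-case mean variance at least*

$$\frac{8}{\kappa^4T}\max\left(1,\frac{2R}{s-1}\right).\tag{6}$$

*(b) Consider the weak real mode $G_{ij}=\epsilon\cos(q_0\cdot x_{ij})$ of Methods 6, sensed by randomly placed centers of density $\rho$. Set $\nu=2\pi\rho/(e|q_0|^2)$. The Fisher information per frame about $\epsilon$ obeys*

$$F_{\rm aperture}\le\kappa^4\left(1+2\nu+\frac{\nu^2}{2}\right),\qquad F_{\rm gradient}\ge\frac{(n-2)^2}{32\,\sigma_R^4\,(1+\mu/2n)}.\tag{7}$$

*The first bound is for a Gaussian aperture of any width, averaged over sensor positions. The second is for one pixel with $q=q_0$, and $\mu$ bounds the kurtosis of the readout.*

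Part (a) with $R=1$ shows that multiplexing is asymptotically free. For $|r|\ll L$, Eq. (4) measures every displacement at once as precisely as any local protocol dedicated to one of them, up to the readout factor. With $s=2$, it shows that even ideal isolation of pairs is slower by a factor proportional to $R$. Part (b) gives an advantage proportional to $n^2$ over the aperture method of Ref. [3], at fixed density and wavelength.

For scale, we take $n=100$, $\sigma_R=12$, $L=250$ nm, 256 pixels and 1.5 ms per frame, close to the parameters of Refs. [1,3] (Methods 7). For a mode of wavelength 50 nm, Eq. (7) gives a speedup of at least $195/(\kappa\sigma_R)^4$. This exceeds 60 for the SCC photon statistics of Ref. [1]. A maximum gradient area of 7 G µs/µm gives a kernel 44 nm wide. For a homogeneous sample, ten minutes of data pooled over the pixels give the sine correlator with a leading-order standard error of $0.03\,n/N(r)$, for all $r$ with $K(2r)\ll1$ together.

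These results have definite limits. The $\sigma_R^4$ scaling remains, as does the ionization power needed per unit area. The variance and optimality statements assume identical centers and disjoint pixels, and optimality is in the worst case over fields. We do not model gradient-dependent heating or echo errors. We also neglect dipolar coupling, which is about 3 kHz at the 25 nm spacing of our example and so requires sequences well below 50 µs. Protocols that exploit interactions or entanglement [6,12] lie outside our bounds, and we do not claim to exceed their sensitivity.

Within these limits, a shallow non-interacting layer can map the full two-dimensional correlation function, pixel by pixel, at a resolution set by the gradient and the sensor density. The gradient is applied after sensing, so it does not act on the sample while the correlations are being recorded. This should suit the anisotropic and nonlocal noise predicted for driven metals and fluctuating superconductors [14,15].

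## References

1. K.-H. Cheng et al., Massively multiplexed nanoscale magnetometry with diamond quantum sensors, arXiv:2408.11666.
2. M. Cambria, S. Chand, C. Reiter and S. Kolkowitz, Scalable parallel measurement of individual nitrogen-vacancy centers, arXiv:2408.11715.
3. Z. Kazi, K.-H. Cheng, J. Rovny and N. P. de Leon, Momentum-resolved magnetic noise spectroscopy using ensembles of diamond quantum sensors, arXiv:2609.09571.
4. J. Rovny et al., Science **378**, 1301 (2022).
5. B. J. Shields et al., Phys. Rev. Lett. **114**, 136402 (2015).
6. J. Rovny, S. Kolkowitz and N. P. de Leon, Multi-qubit nanoscale sensing with entanglement as a resource, arXiv:2504.12533.
7. X. H. Le et al., Wideband covariance magnetometry below the diffraction limit, arXiv:2505.00260.
8. K. Arai et al., Nat. Nanotechnol. **10**, 859 (2015).
9. Z. Guo et al., Wide-field Fourier magnetic imaging with electron spins in diamond, npj Quantum Inf. (2024).
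10. J. M. Nichol et al., Nanoscale Fourier-transform MRI, arXiv:1302.2977.
11. G. A. Barrall, L. Frydman and G. C. Chingas, Science **255**, 714 (1992).
12. H. Gao et al., Nanoscale magnetometry via collective many-body dynamics in diamond, arXiv:2609.03039.
13. A. J. Brady, Y.-X. Wang, L. P. García-Pintos and A. V. Gorshkov, Precision limits of multiparameter Markovian-noise metrology, arXiv:2604.14298.
14. Y. F. Zhang, R. Samajdar and S. Gopalakrishnan, Nanoscale sensing of spatial correlations in nonequilibrium current noise, arXiv:2404.15398.
15. G. Romare, I. Esterlis, S. Kolkowitz and A. Levchenko, Probing nonlocal superconducting fluctuations with covariance noise magnetometry, arXiv:2607.24906.
16. A. Dembo, A. Kagan and L. A. Shepp, Bernoulli **7**, 343 (2001).

# Methods

## 1. Sensor and readout model

For each realization of the field, the spins are in a product state. The $u_i$ have an arbitrary joint distribution, are drawn afresh in each frame, and are independent of $(q,\theta)$. Any dephasing during the encoding echo is included in $u_i$. Given $\omega=(u,q,\theta)$, the spin outcomes $z_i=\pm1$ are independent, with means

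$$m_i=\operatorname{Re}\left[u_ie^{i(q\cdot x_i+\theta)}\right].$$

Each center independently produces a count $X_i$ with distribution $f_{z_i}$. For the two spin states, this has means $\alpha_{0,1}$ and variances $\sigma_{0,1}^2$. Define

$$\xi_i=\frac{2X_i-\alpha_0-\alpha_1}{\alpha_0-\alpha_1},\qquad y_a=\sum_{i\in a}\xi_i .$$

Then $\mathbb E[\xi|z]=z$ and $\mathbb E[\xi^2|z]=\sigma_R^2+\tau z$, where

$$\sigma_R^2=1+\frac{2(\sigma_0^2+\sigma_1^2)}{(\alpha_0-\alpha_1)^2},\qquad \tau=\frac{2(\sigma_0^2-\sigma_1^2)}{(\alpha_0-\alpha_1)^2}.$$

This $\sigma_R$ is the readout noise of Refs. [1,4], and $|\tau|\le\sigma_R^2$. Let $\mu\sigma_R^4$ bound the fourth central moment of $\xi$ for every spin polarization.

For an unbiased spin, set $f=(f_++f_-)/2$ and

$$t(X)=\mathbb E[z|X]=\frac{f_+-f_-}{f_++f_-},\qquad \kappa^2=\mathbb E_f\,t^2 .$$

By Cauchy–Schwarz, $1=\mathbb E[z\xi]=\mathbb E[t\xi]\le\kappa\sigma_R$. If $X$ takes two values, then $t\propto\xi$ and equality holds.

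## 2. Mean of the estimator and background correlations

Averaging over $\theta$ and the field gives $\langle m_i\rangle=0$ and $\langle m_im_j\rangle=\frac12\operatorname{Re}(G_{ij}e^{iq\cdot x_{ij}})$. Since $G_{ji}=\bar G_{ij}$,

$$\mathbb E[y_ay_b\,|\,q]=\mathbb 1_{a=b}\,n_a\sigma_R^2+\frac1c\sum_{D_{ab}}G_{ij}e^{iq\cdot x_{ij}}.\tag{S1}$$

Multiplying by $e^{-iq\cdot r}$ and averaging over $q$ shows that Eq. (2) is unbiased.

More generally, suppose that technical noise is independent of $(q,\theta)$ and of the field, and that after averaging over it

$$\mathbb E[y_ay_b|z]=\beta+\sum_i\beta_iz_i+\sum_{i\ne j}w_{ij}z_iz_j .$$

This form covers fluctuating gain, additive background, unequal brightness and overlapping point spread functions. The $\beta_i$ terms vanish on averaging over $\theta$, and the $w_{ij}$ only reweight the pairs in Eq. (1).

An error $\Delta\beta$ in the baseline shifts the estimate by $c\,\Delta\beta\,K(r)$. This is zero on an array for $r\ne0$, and small whenever $r$ is well outside the kernel. Replacing $e^{-iq\cdot r}$ by $e^{-iq\cdot r}-K(r)$ removes the shift exactly, and changes the target to $\Theta(r)-K(r)\Theta(0)$.

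## 3. Variance of the estimator

Fix a pixel with $n$ centers and condition on $\omega$. The errors $e_i=\xi_i-m_i$ are independent and centered, with variances $s_i=\sigma_R^2+\tau m_i-m_i^2$. Write

$$V=n\sigma_R^2,\qquad M=\sum_i m_i,\qquad H=\sum_i m_i^2,\qquad S=\sum_i s_i=V+\tau M-H,$$

and $C=M^2-H+\tau M$. Then

$$y^2-V=C+\Big[\sum_i(e_i^2-s_i)+2M\sum_ie_i\Big]+\sum_{i\ne j}e_ie_j .$$

The three terms are conditionally orthogonal. Applying $(A+B)^2\le2A^2+2B^2$ to the bracket gives

$$\mathbb E[(y^2-V)^2|\omega]\le C^2+2n\mu\sigma_R^4+8M^2S+2S^2 .$$

We have $0\le S\le V+\tau M$ and $(M^2-H)^2\le M^4+n^2$. The shift $\theta\to\theta+\pi$ reverses $M$ and fixes $H$, so terms odd in $M$ average to zero. Hence

$$\mathbb E[(y^2-V)^2|q]\le2V^2+2n\mu\sigma_R^4+n^2+\mathbb E\left[(3\sigma_R^4+8V)M^2+M^4\,\middle|\,q\right].\tag{S2}$$

For different pixels, $\mathbb E[y_a^2y_b^2|\omega]=(V_a+C_a)(V_b+C_b)$. Therefore

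$$\mathbb E[y_a^2y_b^2|q]\le V_aV_b+\mathbb E\left[V_aM_b^2+V_bM_a^2+|C_aC_b|\,\middle|\,q\right].\tag{S3}$$

Let $\Lambda\ge1$ be such that $\mathbb EM^4\le\Lambda^2n^2$ in each pixel. Then $\mathbb EM^2\le\Lambda n$ and $\mathbb EC^2\le n^2(\Lambda^2+1)+\sigma_R^4\Lambda n$.

In Eqs. (S2) and (S3), the remainder after the leading term is nonnegative. We bound $\mathbb E|C_aC_b|$ by Cauchy–Schwarz. In both cases, the mean remainder divided by the leading term is at most

$$\eta=\frac{4\Lambda}{\sigma_R^2}+\frac{2\Lambda^2}{\sigma_R^4}+\frac{\mu+2\Lambda}{\min(n_a,n_b)}.\tag{S4}$$

The leading term times $c^2$ is $16P^*\sigma_R^4$ in both cases. The frames are independent, so the first bound in Eq. (3) follows. For the real part, the conditional moments carry the weight $\cos^2(q\cdot r)\le1$, whose mean is $[1+K(2r)]/2$. This gives the second bound.

It remains to bound $\Lambda$. With $U=\sum_iu_ie^{iq\cdot x_i}$, the average over $\theta$ gives $\mathbb EM^4=\frac38\mathbb E|U|^4$. Since $K\ge0$ and $|u_i|\le1$,

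$$\mathbb E|U|^4\le\sum_{ijkl}K(x_{ij}+x_{kl})\le n^2\sum_{kl}K(x_{kl})=n^2[n+N_{aa}(0)].$$

The second inequality holds because $\sum_{kl}K(x_{kl}+r)=\mathbb E\big[|\sum_ke^{iq\cdot x_k}|^2e^{iq\cdot r}\big]$ is largest at $r=0$. On an array only lattice vectors occur, and $K$ is nonnegative on them.

Thus $\Lambda^2=\max\{1,\frac38[n+N_{aa}(0)]\}$ is admissible for every field. For independent zero-mean $u_i$ we have $\mathbb E|U|^4\le3n^2$, so $\Lambda^2=9/8$ suffices. This completes the proof of Result 1.

## 4. Information available to local protocols

We use two families of fields. Orient each unordered pair $p=(i,j)$ belonging to pixels $a,b$, and give it a coefficient $d_p$.

*Complex family.* Let $u_i=e^{i\psi_i}$, where the phases have density

$$1+2\sum_p\operatorname{Re}\left[\overline{\epsilon d_p}\,e^{i(\psi_i-\psi_j)}\right]$$

relative to independent uniform phases. For small complex $\epsilon$ this is a probability distribution, with $G_p=\epsilon d_p$ and all other pair correlators zero.

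*Real family.* Let $u_i=\pm1$, with density $1+\epsilon\sum_pd_pu_iu_j$ relative to independent uniform signs, for real $\epsilon$ and $d_p$. Again $G_p=\epsilon d_p$.

In both families the longitudinal Bloch components vanish. Any rotation followed by readout therefore gives $\mathbb E[z_i|u]=\operatorname{Re}(v_iu_i)$ for some $|v_i|\le1$. In the real family we may take $v_i$ real.

Condition on the settings of one frame, including its active set. Revealing these to the estimator can only add information. Integrating over the field, the active counts have the joint distribution

$$\prod_if(X_i)\Big[1+\sum_{p\ \rm active}A_p\,t(X_i)t(X_j)\Big].$$

Here $A_p=\frac12\operatorname{Re}(\epsilon d_pv_i\bar v_j)$ in the complex family, and $A_p=\epsilon d_pv_iv_j$ in the real family.

The camera record $Y$ is invariant under permutations of the active counts within each pixel, and may include noise independent of the spins. At $\epsilon=0$ the counts are independent and identically distributed. Consequently

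$$h(Y)=\mathbb E_0[t(X_i)t(X_j)\,|\,Y]$$

is the same function for each of the $P'$ active pairs belonging to $a,b$. The likelihood ratio of the record is exactly $1+h(Y)\sum_pA_p$.

The products $t(X_i)t(X_j)$ are orthogonal, each with mean square $\kappa^4$. Conditional expectation cannot increase a mean square, so

$$P'^2\,\mathbb E_0h^2=\mathbb E_0\Big(\mathbb E_0\Big[\sum_pt(X_i)t(X_j)\Big|Y\Big]\Big)^2\le P'\kappa^4 .$$

This is a second-order version of the symmetry argument used for partial sums in Ref. [16]. With $\Gamma=\sum_{p\ \rm active}d_pv_i\bar v_j$, the Fisher information of the frame at $\epsilon=0$ satisfies

$$\operatorname{tr}F\le\frac{\kappa^4|\Gamma|^2}{4P'}\quad\text{(complex)},\qquad F\le\frac{\kappa^4\Gamma^2}{P'}\quad\text{(real)}.\tag{S5}$$

The trace is over $\operatorname{Re}\epsilon$ and $\operatorname{Im}\epsilon$. The information is zero if $P'=0$.

For an adaptive protocol, the likelihood ratio is a product of $T$ such factors. Their scores have zero mean given the past, so the total information is the sum of the expected single-frame values. The product is a polynomial in $\epsilon$ with bounded coefficients. The Cramér–Rao inequality therefore applies to every unbiased estimator of finite variance.

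## 5. Limits to multiplexed precision

*Proof of Result 2.* Let $F_p$ be the total information when $d$ equals one on the single pair $p$ and zero elsewhere. All these families share the same distribution at $\epsilon=0$, where we evaluate the variances.

By Eq. (S5), each of the $P'$ active pairs receives at most $\kappa^4/(4P')$ in a frame, and inactive pairs receive nothing. This gives the sum rule

$$\sum_p\operatorname{tr}F_p\le\frac{T\kappa^4}{4}.\tag{S6}$$

Put $K_p=K(2x_p)\in[0,1]$. In the family for $p$,

$$\Theta(x_p)=(1+K_p)\operatorname{Re}\epsilon+i(1-K_p)\operatorname{Im}\epsilon .$$

We apply the Cramér–Rao inequality to each part, and then Cauchy–Schwarz:

$$\operatorname{Var}\hat\Theta(x_p)\ge\frac{(1+K_p)^2}{(F_p)_{11}}+\frac{(1-K_p)^2}{(F_p)_{22}}\ge\frac{4}{\operatorname{tr}F_p}.$$

A term with zero numerator is omitted. Equation (S6) and the inequality between arithmetic and harmonic means give Eq. (5).

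In the real family, $\sum_pF_p\le T\kappa^4$ and $\operatorname{Var}\hat\Theta(x_p)\ge(1+K_p)^2/F_p\ge(1+K_p)/F_p$. The same inequality of means gives the second statement.

*Proof of Result 3(a).* Let $d_p=1$ on all pairs in the pixel with displacement $r$, so that $g(r)=\epsilon$. Suppose that a frame has $s'\le s$ active centers, with $N_r$ active pairs at displacement $r$. These pairs form disjoint chains, so $N_r\le s'-1$. Also $\sum_rN_r\le P'=s'(s'-1)/2$.

Since $|\Gamma|\le N_r$, Eq. (S5) gives, per frame,

$$\operatorname{tr}F_r\le\frac{\kappa^4N_r^2}{4P'}\le\frac{\kappa^4}{2},\qquad\sum_r\operatorname{tr}F_r\le\frac{\kappa^4(s-1)}{4}.$$

Summing over frames and using $\operatorname{Var}\hat g(r)\ge4/\operatorname{tr}F_r$ yields both terms of Eq. (6).

## 6. Comparison with a Gaussian aperture

We use the real family with $d_p=\cos(q_0\cdot x_p)$. The single-center statistics do not depend on $\epsilon$, so this tests sensitivity to spatial structure alone.

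*Aperture.* The centers form a Poisson process of density $\rho$, and each stays active with probability $e^{-|x|^2/2w^2}$. All active centers are read out as one spot. The width and the axes $v_i$ are chosen independently of the positions, which allows phase cycling between NV orientations.

The active number $s$ is Poisson with mean $\bar s=2\pi\rho w^2$. Given $s$, the positions are independent Gaussians. Put $\varphi^2=e^{-|q_0|^2w^2}$. The expectation $\mathbb E[d_pd_{p'}]$ is nonnegative, and it is at most

- $1$ if $p=p'$;
- $\varphi^2$ if the pairs share one center;
- $\varphi^4$ if they are disjoint.

Each pair shares a center with $2(s-2)$ others and is disjoint from $(s-2)(s-3)/2$ others. For $s\ge2$, therefore,

$$\frac{\mathbb E[\Gamma^2|s]}{P'}\le1+2s\varphi^2+\frac{s(s-1)}2\varphi^4 .$$

Averaging over $s$ gives at most $1+2\bar s\varphi^2+\bar s^2\varphi^4/2$. The maximum of $\bar s\varphi^2$ over $w$ is $\nu$. Equation (S5) now gives the first bound in Eq. (7).

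*Gradient.* At $q=q_0$, Eq. (S1) gives, for any positions,

$$\frac{\partial\,\mathbb Ey^2}{\partial\epsilon}=\frac12\sum_{i\ne j}\cos^2(q_0\cdot x_{ij})=\frac14\Big[n(n-2)+\Big|\sum_ie^{2iq_0\cdot x_i}\Big|^2\Big]\ge\frac{n(n-2)}4 .$$

At $\epsilon=0$ the $\xi_i$ are independent and centered, so $\operatorname{Var}y^2\le(2n^2+\mu n)\sigma_R^4$. The Fisher information is at least the squared slope divided by this variance. This is the second bound in Eq. (7).

## 7. Parameters for the estimates

*Readout noise.* Summing $n$ identical centers gives a pixel readout noise of $[1+(\sigma_R^2-1)/n]^{1/2}$. Our choices $n=100$ and $\sigma_R=12$ [1] give 1.56, compared with about 1.5 measured for a 250 nm pixel in Ref. [3]. The frame time and the 4 µm field of view also follow Ref. [3].

*Readout factor.* In SCC the count depends on the spin only through the charge state. Let the NV$^-$ probability be $p_-+z\,\delta p$, and let the two charge states give Poisson counts with means $\lambda_0$ and $\lambda_1$. Reading the charge state perfectly can only add information, so

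$$\kappa^2\le\frac{\delta p^2}{p_-(1-p_-)}.$$

With $\Delta=\lambda_1-\lambda_0$ and $\bar\lambda=\lambda_0+p_-\Delta$, we have $\sigma_R^2=[\bar\lambda+p_-(1-p_-)\Delta^2]/(\delta p\,\Delta)^2$. Hence

$$\kappa^2\sigma_R^2\le1+\frac{\bar\lambda}{p_-(1-p_-)\Delta^2}.$$

For $\lambda_0=1.6$ and $\lambda_1=6.7$ [1], and any $0.2\le p_-\le0.6$, this is at most 1.75. Thus $(\kappa\sigma_R)^4<3.1$.

*Speedup.* With $\rho=1600\ \mu\mathrm m^{-2}$ and $|q_0|=2\pi/(50\ \mathrm{nm})$, we find $\nu=0.234$ and $F_{\rm aperture}\le1.50\,\kappa^4$. Assuming $\mu\le5$, we find $F_{\rm gradient}\ge292.8/\sigma_R^4$. The ratio is at least $195/(\kappa\sigma_R)^4>60$.

*Gradient.* Draw each component of $q$ from a triangular distribution on $[-q_m,q_m]$. Then

$$K(x)=\prod_{k=1,2}\left[\frac{\sin(q_mx_k/2)}{q_mx_k/2}\right]^2 .$$

For $q_m=2\pi/(50\ \mathrm{nm})$, its full width at half maximum is 44 nm. The required gradient area is $q_m/\gamma_e=7.1$ G µs/µm.

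*Pooling.* Suppose that $\mathcal N$ pixels have independent fields with $\langle u_i\rangle=0$. Given $(q,\theta)$, their estimates are independent, and each has conditional mean $2\,\mathbb E_u[M^2-H]\cos(q\cdot r)$ per frame.

By the law of total variance, the average of $\operatorname{Re}\hat\Theta_{aa}$ over pixels has variance at most $1/\mathcal N$ times the bound in Eq. (3), plus $4n^2(\Lambda^2+1)/T$. The added term is a relative correction of at most $\mathcal N(\Lambda^2+1)/\sigma_R^4$, about 3% for $\Lambda^2=9/8$.

For $K(2r)\ll1$, the leading standard error of the normalized correlator is

$$\frac{2\sigma_R^2}{\sqrt{\mathcal NT}}\,\frac{n}{N(r)} .$$

With $\mathcal N=256$ and $T=4\times10^5$, this equals $0.028\,n/N(r)$.
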